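\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[small]{titlesec}
\titleformat{\section}{\large\sc}{\thesection.}{1em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sub}{\operatorname{Sub}}

\title{\sc Well-Quasi-Order for Permutation Classes\\ Beyond Pin Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove two conjectures of Brignall and Vatter: a permutation class is labelled well-quasi-ordered as soon as either its class of one-point extensions or its substitution closure is well-quasi-ordered. The proofs lead to classes drawn on certain rigid compact subsets of the plane. The simplest of these is drawn on three parallel line segments; it is well-quasi-ordered and yet has unbounded tree-width. We show that such sets are the only source of unbounded tree-width in well-quasi-ordered classes, and that they give infinite antichains which are not built from pin sequences in any fixed grid. We also determine exactly which finite unions of segments of slope $\pm1$ draw well-quasi-ordered classes. The answer is given by interval exchanges.
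\end{abstract}

\section{Introduction}

The first infinite antichains of permutations are more than fifty years old, and the standard examples found since then~\cite{amr,mv,brignall} share one design. A long thin body winds through a fixed grid, and a few anchoring entries mark its two ends. Bodies of the same kind account for the familiar well-quasi-ordered (\emph{wqo}) classes that lose this property when their entries are labelled, including the uncountable family of~\cite{bv-many}. Brignall~\cite[Question 7.1]{brignall} asked whether some infinite antichain does without them.

Labelled well-quasi-order (\emph{lwqo}) was brought to permutation classes by Brignall and Vatter~\cite{bv}. They showed that it survives one-point extension and substitution closure, and they conjectured that it is also necessary for either operation to produce a wqo class~\cite[Conjectures 4.6 and 7.12]{bv}. There has been much progress on lwqo since. Duron, M\"ahlmann and Toru\'nczyk~\cite{dmt}, building on Dumas and Lopez~\cite{dl}, proved Pouzet's conjecture that two labels suffice for graph classes. Bevan, Brignall and Ru\v{s}kuc~\cite{bbr} characterised lwqo inside pseudoforest grid classes by the absence of long coils. These results do not settle the two conjectures, because an added or inflated entry is not a label, and nothing obliges an embedding to respect it.

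We prove both conjectures. To do so we have to understand a second kind of body, which we call a \emph{critical figure}. It is a compact set in the plane that carries a minimal dynamical system, and every large drawing on it remembers where its points lie. Our main results are the following.

\begin{itemize}
\item {\bf Theorem~\ref{thm-conj}.} \emph{A class $\C$ is lwqo if and only if $\C^{+1}$ is wqo, and if and only if $\langle\C\rangle$ is wqo.}
\item {\bf Theorem~\ref{thm-linear}.} \emph{The class drawn on finitely many segments of slope $\pm1$ is lwqo if and only if every orbit of the segments is finite. It is wqo if and only if all but countably many of the infinite orbits are two-way infinite paths.}
\item {\bf Corollary~\ref{cor-three}.} \emph{There is a wqo class of unbounded tree-width, drawn on three parallel segments.}
\item {\bf Corollary~\ref{cor-four}.} \emph{There is an infinite antichain whose downward closure contains only boundedly long pin sequences in any fixed grid.}
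\item {\bf Theorem~\ref{thm-tw}.} \emph{A wqo class has unbounded tree-width if and only if it contains the class drawn on a critical figure.}
\end{itemize}

Daligault, Rao and Thomass\'e~\cite{drt} asked whether wqo graph classes have bounded clique-width, and Lozin, Razgon and Zamaraev~\cite{lrz} showed that they need not. Corollary~\ref{cor-three} and Theorem~\ref{thm-tw} answer the corresponding question for permutations and identify all the exceptions. As in~\cite{lrz}, our example is wqo because all of its proper subclasses are. None of our results assumes a finite basis.

\subsection{Classes and labels}

We follow the terminology of~\cite{bv}. A class is lwqo if, for every wqo set $L$, its members with entries labelled from $L$ are wqo under embeddings that weakly increase labels. The class $\C^{+1}$ consists of the permutations that fall into $\C$ when at most one entry is deleted. The class $\C[\D]$ is obtained by inflating the entries of members of $\C$ by members of $\D$, and $\langle\C\rangle$ is the smallest class containing $\C$ that is closed under inflation.

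We use the following facts from~\cite{bv}. If $\C$ is lwqo, then so are $\C^{+1}$ and $\langle\C\rangle$ (Theorems 4.5 and 7.4). Geometric grid classes are lwqo (Theorem 8.5). A wqo class has only countably many subclasses (Proposition 1.5). Finally, a well-founded quasi-order that is not wqo has a minimal bad sequence, and the elements strictly below the terms of that sequence form a wqo set (Propositions 5.2 and 5.3, due to Nash-Williams).

\subsection{Figures and orbits}

A \emph{figure} is a bounded subset $K$ of the plane that meets each horizontal and each vertical line in finitely many points. A set of points is \emph{independent} if no two share a coordinate. We write $\Sub(K)$ for the class of permutations drawn by finite independent subsets of $K$. Classes of this sort were studied by Waton~\cite{waton}, and the geometric grid classes of~\cite{ggc} are the best known examples.

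A point of the plane has two \emph{ends}, namely its coordinates on the two axes. We regard the axes as disjoint and a figure as a bipartite graph, in which every point is an edge joining its ends. The connected components of this graph are the \emph{orbits} of the figure. Each orbit is countable. We draw permutations in the plane, so that their entries have ends too.

\subsection{Tree-width}

The \emph{tree-width} of a permutation is that of the graph on its entries in which two entries are adjacent if they are consecutive in position or in value~\cite{ar}. A class has the \emph{long path property} if it contains monotone grid classes whose cell graphs are arbitrarily long paths. Jel\'inek, Opler and Pek\'arek~\cite{jop} proved that such a class has members of length $n$ and tree-width $\Omega(\sqrt n)$.

\section{Pin Sequences}
\label{sec-pins}

We begin with the familiar bodies. The following is a version of the grid pin sequences of~\cite{brignall}, and it includes the coils of~\cite{bbr}.

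A set of \emph{arms} is a finite set of disjoint intervals of the axes, each with a direction. A \emph{pin sequence} with word $a_1\cdots a_N$ consists of \emph{joints} $(u_i,v_i)$, where $u_i$ and $v_i$ lie in the arm $a_i$, subject to three conditions:
\begin{itemize}
\item in the direction of its arm, $u_i$ comes before $v_i$;
\item the joints in each arm come in order of index;
\item for $i<N$, the points $u_i$ and $v_{i+1}$ are the two ends of an entry, called a \emph{pin}.
\end{itemize}
The points $v_1$ and $u_N$ play no role. The word and the arrangement of the arms determine the permutation formed by the pins. Reversing the indices and all the directions gives another pin sequence. A class is \emph{pin-bounded} if, for each $m$, the pin sequences on at most $m$ arms in its members have bounded length.

By compactness, any infinite set of words over a finite alphabet yields a uniformly recurrent two-way infinite word whose factors are all factors of words in the set. So if $\C$ is not pin-bounded, there is a uniformly recurrent word $w$, over a fixed set of arms, such that the pins of every factor of $w$ form a member of $\C$.

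Pin sequences arise from a closure process. A \emph{gridding} of a permutation is a finite set of disjoint intervals of the axes, called \emph{strips}, that contain all of its ends. The \emph{hull} of a set $S$ of entries consists of the smallest interval in each strip that contains the ends of $S$ in that strip. A \emph{round} adds to $S$ every entry with an end in its hull. The set $S$ is \emph{closed} if a round adds nothing, and its \emph{closure} is the closed set reached by repeated rounds.

Let $S_r$ be the set obtained after $r$ rounds, in a gridding with $m$ strips. The set of strips met by the hull changes at most $m$ times. Consider an interval of rounds in which it does not change. The parts of these strips on either side of the hull at the start of the interval, directed away from it, form at most $2m$ arms. An entry added in round $r+1$ has an end $u$ in the hull of $S_r$ but not in that of $S_{r-1}$. Let $v$ be the last end of $S_r$ in the arm of $u$. The entry with end $v$ was added in round $r$, and we call it the \emph{parent}. The pairs $(u,v)$ obtained by repeatedly passing to parents are the joints of a pin sequence, one for each round. This proves our first result.

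\begin{lemma}
\label{lem-rounds}
If $\C$ is pin-bounded, then for every $m$ there is a number $f(m)$ such that, in every member of $\C$ with a gridding of at most $m$ strips, the closure of every set is reached within $f(m)$ rounds.
\end{lemma}

Next we show that anchors always work for pin sequences. Given a pin sequence in a permutation, a \emph{stray} is an end that does not belong to a pin but lies between two ends of pins in the same arm. Its \emph{index} is the least $i$ such that $v_i$ follows it in that arm.

\begin{lemma}
\label{lem-strays}
Let $w$ be uniformly recurrent. For each $n$, let $\sigma_n$ consist of the pins of a factor of $w$ and at most two further entries. Suppose that $\sigma_n$ has two strays whose indices differ by at least $n$ from each other and from both extremes of the factor. Then $\{\sigma_n\}$ is not wqo.
\end{lemma}

\begin{proof}
Discard the arms that do not occur in $w$, and choose $g$ so that every two-letter factor of $w$ occurs in every factor of length $g$. Each term has at most four strays. By passing to a subsequence, we may assume that the difference between the indices of two strays of a term is either at most a constant $c$, or exceeds the length of every earlier term by more than $2g$. Suppose that $\sigma_n$ embeds in a later term $\sigma_{n'}$, where $n$ is large.

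Call a stretch of consecutive joints of $\sigma_n$ \emph{regular} if its pins are sent to pins and its part of each arm is sent into a single arm. At most two pins are sent to other entries, and the image of an arm changes arm only boundedly often. So there are regular stretches before, between and after the two given strays, with lengths tending to infinity with $n$.

Consider a long regular stretch, and let $\psi(z)$ be the index of the joint containing the image of the end $z$. Along each arm $\psi$ is weakly monotone and takes each value at most twice, and its values at the two ends of a pin differ by one. Comparing distant occurrences of each two-letter factor shows that $\psi$ is monotone in the same sense along all arms. Reversing the target if necessary, assume it is increasing. Then
\[
\psi(v_{h+1})\le\psi(u_h)+1\le\psi(v_h)+1
\]
for all $h$. Take $i$ away from the extremes of the stretch, and put $j=\psi(v_i)$. At the next joint in the same arm $\psi$ exceeds $j$, so there is a first $h\ge i$ with $\psi(v_{h+1})>j$. Both inequalities are equalities for this $h$, so $u_h$ and $v_h$ fill joint $j$. Hence $h=i$. Thus, away from its extremes, the stretch is sent to consecutive joints. These meet every arm, so the induced map on arms is onto. It also preserves the order of the arms, so it is the identity, and no reversal was needed.

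Every end between the two outer regular stretches is therefore sent into its own arm. Within the middle one, choose a long stretch whose image contains no stray, and continue forwards from it. Suppose that the joints up to $i$ are sent to consecutive joints ending with $j$. Then $v_{i+1}$ is sent to $v_{j+1}$, and the preceding joint in the same arm is sent to the preceding joint. Unless $\sigma_{n'}$ has a stray of index $j+1$, the only end between these images is $u_{j+1}$. In that case $u_{i+1}$ is sent there, $\sigma_n$ has no stray of index $i+1$, and we can continue. So we meet a stray of $\sigma_{n'}$ no later than the second given stray of $\sigma_n$. The same holds backwards. This gives two strays of $\sigma_{n'}$ whose indices differ by more than $c$ and by at most $|\sigma_n|+2g$, a contradiction.
\end{proof}

In a wqo class the closure process may be slow, but then it has to be thin. We need this only in Section~\ref{sec-tw}.

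\begin{lemma}
\label{lem-thin}
If $\C$ is wqo, then for every $m$ there is a number $f(m)$ such that, in every member of $\C$ with a gridding of at most $m$ strips and from every starting set, one of the first $f(m)$ rounds adds at most $2m$ entries.
\end{lemma}

\begin{proof}
For every $M$, each sufficiently long pin sequence on at most $2m$ arms in a member of $\C$ has a stretch of $M$ joints with no stray between its ends. Otherwise arbitrarily long factors of a uniformly recurrent word would occur with strays at bounded intervals, and keeping just two of the offending entries would contradict Lemma~\ref{lem-strays}.

Suppose that every round in a very long interval adds more than $2m$ entries. We may assume that the hull meets the same strips throughout. Call a sequence of successive parents a \emph{line}. Every long line has a long stretch in which no entry has a second child. To see this, take a long stretch without strays, and then a long part of it that avoids the first joint of the stretch in each arm. At a joint $(u,v)$ of this part, a second child would have an end between $v$ and the preceding joint in the same arm.

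Now suppose that we have some disjoint lines through a long interval, at most $2m$ of them, none of which branches. Some entry of the last round lies on none of them, so its line is disjoint from them all. Shorten the interval so that this line does not branch either. Repeating this gives $2m+1$ disjoint lines. But only one entry for each arm can be a parent in a given round.
\end{proof}

\section{Threads and Limit Figures}
\label{sec-limits}

The second kind of body is not confined to a fixed grid. A \emph{thread} of length $n$ consists of $n$ pairs of entries and disjoint intervals $I_0,\dots,I_n$ of the axes, such that both entries of the $i$th pair join $I_{i-1}$ to $I_i$, and the ends of pair $i+1$ in $I_i$ lie between those of pair $i$.

The \emph{graph} of a gridded permutation has the strips as its vertices. Two strips are adjacent, and form a \emph{cell}, if some entry has an end in each. A \emph{copy} of a subgraph $T$ is a choice of one entry for each edge of $T$. Its \emph{span} is its hull, and copies are \emph{disjoint} if their spans are. We use two observations.

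First, suppose that a path with $n$ edges has many disjoint copies. By the Erd\H{o}s--Szekeres theorem, many of them appear in monotone order in every strip. Given $2n$ such copies, we obtain a thread of length $n$ by taking the $i$th edge from copies $i$ and $2n+1-i$. If there are arbitrarily many such copies in members of $\C$, then $\C$ contains a geometric grid class on this path. That class is also a monotone grid class~\cite[Theorem 3.2]{ggc}.

Second, $k$ disjoint copies of a star with $k$ leaves contain every permutation of length $k$. So if $\C$ omits a permutation of length $k$, no such star has $k$ disjoint copies in a member of $\C$. Pin-bounded classes and wqo classes omit some permutation.

When there are few disjoint copies, we can cut them all. This is a theorem of Gy\'arf\'as and Lehel~\cite{gl}, and the bound below is due to Alon~\cite{alon}.

\begin{lemma}[\cite{alon,gl}]
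\label{lem-pierce}
Suppose that each member of a finite family is a union of $d$ closed intervals, and that no $t+1$ members are pairwise disjoint. Then some set of at most $2d^2t$ points meets every member.
\end{lemma}

A \emph{system} in $\C$ is an infinite sequence $X=(X_n)$ of gridded members of $\C$ with a bounded number of strips. It is \emph{uniform} if its terms have the same graph and no empty strip. A subgraph of this graph is \emph{thick} if the number of its disjoint copies in $X_n$ is unbounded. To \emph{refine} a system is to replace each strip by boundedly many disjoint subintervals, which must contain the ends of the entries that we keep.

A \emph{tower} is a sequence of uniform systems $X^1,X^2,\dots$, with graphs $H_1,H_2,\dots$, in which $X^{i+1}$ comes from $X^i$ by passing to a subsequence, deleting entries and refining, and which satisfies the following condition.
\begin{itemize}
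\item[$(*)$] If a subgraph of $H_i$ lifts to an isomorphic subgraph of $H_{i+1}$, then it is thick in $X^i$.
\end{itemize}
Condition $(*)$ is easy to arrange. For each subgraph that is not thick, Lemma~\ref{lem-pierce} gives boundedly many points of each term that meet the spans of all its copies. We remove these points from the strips and delete any entries that end at them.

The inverse limit of the sets of strips in a tower is a compact, metrisable, ordered space, and we identify it with a subset of the axes. The \emph{limit figure} $K$ consists of the pairs that are adjacent in every $H_i$. It is compact, and every vertex of the inverse limit is an end of one of its points. For a finite orbit $O$, let $N_i(O)$ be the union of the strips of $H_i$ that contain its vertices.

\begin{lemma}
\label{lem-limit}
Let $K$ be the limit figure of a tower in a class $\C$ that omits some permutation.
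\begin{enumerate}
\item[(a)] We have $\Sub(K)\subseteq\C$.
\item[(b)] Every finite subgraph of $K$ is thick in $X^i$ for all large $i$, and $K$ has bounded degree.
\item[(c)] Let $O$ be a finite orbit whose vertices lie in distinct strips of $H_i$, and let $f$ be given. There is $j>i$ with the following property. In every term of $X^J$ with $J\ge j$, start from the entries with an end in $N_j(O)$ and perform $f$ rounds using the strips of $H_i$. Then the hull stays within $N_i(O)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any finitely many vertices lie in distinct strips once $i$ is large. Every cell of $H_i$ contains an entry of every term of $X^i$, which gives (a). Condition $(*)$ and the observation on stars give (b).

For (c), no edge of $K$ leaves $O$. So by compactness, for each $s$ there is $s'>s$ such that every cell of $H_{s'}$ with one strip in $N_{s'}(O)$ has the other in $N_s(O)$. For $s\ge i$, the set $N_s(O)$ meets each strip of $H_i$ in at most one interval. Iterating $f+1$ times from $s=i$ therefore gives $j$.
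\end{proof}

\begin{lemma}
\label{lem-many}
If a figure $K$ has uncountably many infinite orbits, then $\Sub(K)$ has the long path property and contains arbitrarily long threads.
\end{lemma}

\begin{proof}
For each $n$, the figure contains uncountably many disjoint paths with $n$ edges. One of them is a limit of others, so there is a sequence of disjoint paths that converges to it monotonically at each vertex. Put small strips around its vertices. Taking the $i$th edge from path number $nt+i$, for $t$ large, gives arbitrarily many disjoint copies of the path.
\end{proof}

\section{Critical Figures}
\label{sec-critical}

A compact figure $K$ is \emph{critical} if $\Sub(K)$ contains arbitrarily long threads, while for every open set $U$ that meets $K$ the threads in $\Sub(K\setminus U)$ have bounded length. Deleting one point cannot destroy all long threads, so a critical figure has no isolated points. In this section we show that critical figures occur whenever lwqo fails for a reason other than pin sequences.

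\begin{proposition}
\label{prop-critical}
Let $\C$ be pin-bounded.
\begin{enumerate}
\item[(a)] If $\C$ is not lwqo, then it has the long path property and contains arbitrarily long threads.
\item[(b)] If $\C$ contains arbitrarily long threads, then it contains $\Sub(K)$ for some critical figure $K$.
\end{enumerate}
\end{proposition}

Both parts come from one construction, which we run with two notions of largeness. Throughout the section $\C$ is pin-bounded and omits a permutation of length $k$.

\subsection{Groups and largeness}

For part (a) we need to treat certain sets of entries as single objects, much as the substitution decomposition treats intervals. A \emph{group} is a nonempty set of entries together with a partition of its ends into \emph{sites}, each a set of consecutive ends of the permutation on one axis. We require that the group cannot be divided into two nonempty sets, each of which meets every site in an initial or final segment (possibly empty or full). A single entry is a group with two sites.

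Suppose that every site lies within a strip. A closed set meets each site in an interval, so the definition gives the following fact.
\begin{itemize}
\item[(G)] If a closed set contains some but not all entries of a group, then in some strip its hull lies strictly inside a site of that group.
\end{itemize}

In this section the terms of a system are partitioned into groups, each with a bounded number of sites and with every site inside a strip. A \emph{reduction} of a system is obtained by passing to a subsequence, deleting groups, refining without cutting the remaining sites, and merging sets of two or more groups into groups whose sites are unions of the old ones. We consider two settings.

\begin{itemize}
\item In the \emph{labelled setting}, we view each site as a single point. An embedding then takes groups to groups and sites to sites, preserving the order and the strips. A system is \emph{bad} if its groups can be labelled from a wqo set so that no term embeds in a later term. It is \emph{large} if it has a bad reduction.
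\item In the \emph{thread setting}, all groups are single entries and merging is not allowed. A system is \emph{large} if its terms contain arbitrarily long threads.
\end{itemize}
In either setting, a system with a large reduction is large.

\begin{lemma}
\label{lem-large}
The following hold in both settings for every large system $X$.
\begin{enumerate}
\item[(a)] Refine $X$, delete boundedly many groups from each term (including all those that are cut), and divide the remaining groups of each term into two families so that no strip meets both. Then one of the families forms a large system. In particular, if the indices are divided into finitely many sets, then one of the resulting subsequences is large.
\item[(b)] There are a large reduction $Y$ of $X$ and entries $e_n$ of $Y_n$ with the following property. For every large reduction $Z$ of $Y$, there is an index $n$ such that every closed union of groups of $Y_n$ that contains $Z_n$ also contains $e_n$.
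\end{enumerate}
\end{lemma}

\begin{proof}
We start with the thread setting. In (a), only boundedly many intervals and pairs of a thread are affected, and an unaffected part of the thread lies in a single family. For (b), let the terms of $Y$ be longer and longer threads, each interval of which lies within a strip, and take $e_n$ in the last pair. Some $Z_n$ has so many ends in one strip that its hull covers all the ends in one interval of the thread. Its closure then contains all the later pairs.

Now consider the labelled setting, and take a bad reduction of $X$. In (a), only boundedly many groups of each of its terms are cut or lose an entry, and we put their sites into strips of their own. By the definition of a group, each of the others lies in a single family. Each term is thus a union of three parts on disjoint sets of strips, one of them of bounded size. Pass to a subsequence on which these sets of strips are constant. If neither family had a bad subsequence, then some term would embed in a later one, since a product of wqo sets is wqo.

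For (b), consider all sets of groups from terms of the bad reduction, with their labels, and choose a minimal bad sequence among them. A subsequence of it is a reduction of $X$, and the proper subsets of its terms form a wqo set. In each term, repeat the following step for as long as possible. Find a proper closed union of two or more groups that is not the disjoint union of two nonempty closed unions of groups, and merge it, giving it one site in each strip that it meets. The result is a group. Indeed, a division into initial and final segments could not split any old group, and both of its parts would be closed.

Label each merged group by the labelled, gridded structure that it replaces. These labels come from a wqo set, and we keep them incomparable with the old labels. An embedding between the new terms lifts to one between the old terms, so the resulting system $Y$ is bad.

Call a set of groups \emph{divisible} if it is a single group or the union of two divisible sets with disjoint hulls. By construction, every proper closed union of groups of $Y_n$ is divisible. Divisibility is kept under deletion and refinement, and no groups of a divisible set can be merged. With a fixed number of strips, divisible sets are built from single groups by finitely many binary operations, which record the order of the two parts in each strip. These operations are monotone, and each operand embeds in the result. So labelled divisible sets are wqo, by Higman's theorem on algebras with finitely many operations~\cite{higman}. Hence a reduction of $Y$ whose terms all lie in proper closed unions of groups is not large, and we may take any entry as $e_n$.
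\end{proof}

\subsection{Tight systems}

A system is \emph{tight} if it is uniform and large, but ceases to be large when, for any one cell, we delete all groups with an entry in that cell. Every large system has a tight reduction, obtained by deleting cells for as long as possible. If $X$ is tight, then every tight reduction of $X$ has entries in all the cells of $X$. The \emph{box} of a term is the union of its strips.

\begin{lemma}
\label{lem-grow}
Every tight system has a tight reduction with more strips.
\end{lemma}

\begin{proof}
Suppose that $X$ is a counterexample with $N$ strips. Then every tight reduction of $X$ has exactly one strip inside each strip of $X$.

Let $Y$ be a reduction of $X$ with the property in Lemma~\ref{lem-large}(b). Say that a tight reduction $Z$ of $Y$ \emph{leaks} if, for every tight reduction $Z'$ of $Z$, there is an index $n$ for which $Y_n$ has an entry with one end in the box of $Z'_n$ and the other outside the box of $Z_n$.

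We claim that some $Z$ leaks. If not, take $f$ from Lemma~\ref{lem-rounds} for the number of strips of $Y$, and take a tight reduction $Z^0$ of $Y$ whose boxes avoid the ends of the entries $e_n$. There are successive tight reductions $Z^1,\dots,Z^f$ such that every entry of $Y_n$ that meets the box of $Z^{i+1}_n$ lies in the box of $Z^i_n$. Each of these boxes meets each strip of $Y_n$ in at most one interval. So the closure of $Z^f_n$ in $Y_n$ lies in the box of $Z^0_n$. In every strip that it meets, it contains a whole site, so by (G) it is a union of groups. It never contains $e_n$, which contradicts the choice of $Y$.

Put $D=kN$. Applying the claim repeatedly gives successive reductions $Y^1,Z^1,\dots,Y^D,Z^D$ in which $Z^j$ leaks in $Y^j$. Cut the axes of $Y^1_n$ at the boundaries of all the boxes, and call the resulting intervals the old strips. No star with $k$ leaves has $k$ disjoint copies. By Lemma~\ref{lem-pierce}, we can remove boundedly many points from the old strips, including both ends of any entry that is hit, so that each new strip is joined to fewer than $k$ old strips by entries of $Y^1_n$. Let $Z'$ be a tight reduction of $Z^D$ that respects the new strips. The box of $Z'_n$ is joined to fewer than $kN$ old strips.

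On the other hand, fix $j$ and consider the indices $n$ for which no entry of $Y^j_n$ leads from the box of $Z'_n$ to the outside of the box of $Z^j_n$. Since $Z^j$ leaks, they do not form a large subsequence of $Z'$. By Lemma~\ref{lem-large}(a), some index $n$ has such an entry for every $j$. For $j>1$, the $j$th entry ends inside the box of $Z^{j-1}_n$. So these entries reach $D$ different old strips, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-critical}]
Use the labelled setting for (a) and the thread setting for (b). In each case the hypothesis gives a large system whose groups are single entries, and we take a tight reduction $X^1$. Given $X^i$, we cut as in Section~\ref{sec-limits} to secure $(*)$, delete the boundedly many groups that are affected, and pass to a tight reduction $X^{i+1}$ with more strips than $X^i$. This is possible by Lemmas~\ref{lem-large}(a) and~\ref{lem-grow}. We obtain a tower in which $H_{i+1}$ maps onto $H_i$, so its limit figure $K$ is infinite.

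We claim that every orbit of $K$ is infinite. Suppose that $O$ is a finite orbit. Choose $i$ so that the vertices of $O$ lie in distinct strips of $H_i$, and so that $N_i(O)$ omits some strip. Take $f$ from Lemma~\ref{lem-rounds} for the strips of $H_i$, and $j$ from Lemma~\ref{lem-limit}(c). In each term of $X^j$, the entries that meet $N_j(O)$ have a closure $A$ that lies within $N_i(O)$. Refine at the boundary of the hull of $A$, and delete the groups that are cut. Each remaining group lies inside $A$ or outside it, and the two families use disjoint strips. The first family misses a cell of $X^i$, and the second misses a cell of $X^j$. By tightness neither is large, contrary to Lemma~\ref{lem-large}(a).

So $K$ contains arbitrarily long paths. They are thick by Lemma~\ref{lem-limit}(b), and this proves (a).

For (b), let $U$ be an open set that meets $K$. It contains all the points of $K$ over some cell of some $H_i$. Deleting this cell from $X^i$ leaves only threads of bounded length. Hence the threads of $\Sub(K\setminus U)$ have bounded length, and by Lemma~\ref{lem-limit}(b) so do the paths of $K\setminus U$. Deleting a single point leaves an infinite orbit, so $K$ has no isolated points. It is therefore uncountable, and $\Sub(K)$ has arbitrarily long threads by Lemma~\ref{lem-many}. Thus $K$ is critical, and $\Sub(K)\subseteq\C$ by Lemma~\ref{lem-limit}(a).
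\end{proof}

\section{One-Point Extensions and Substitution Closures}
\label{sec-rigid}

The anchors of Lemma~\ref{lem-strays} work because a pin sequence can only be embedded by sliding it along itself. A critical figure cannot even slide. For a finite independent set $S\subseteq K$, a \emph{redrawing} of $S$ is a map $S\to K$ that preserves the relative order of the points in both coordinates.

\begin{lemma}
\label{lem-rigid}
Let $K$ be critical, let $E$ be a dense independent subset of $K$, and let $p\in E$. Let $J$ be an open interval of an axis that contains an end of a point of $K$, and whose closure contains no end of $p$. Then there is a finite set $S\subseteq E$, containing $p$, such that no redrawing of $S$ moves $p$ to the other side of the closure of $J$.
\end{lemma}

\begin{proof}
We may assume that $J$ lies on the horizontal axis, to the right of $p$. Since $K$ is critical, there is a thread $T_0\subseteq E$ so long that each of its redrawings has a point over $J$.

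Suppose that the lemma fails. Given $T_i$, take a redrawing of $T_i\cup\{p\}$ that moves $p$ past $J$, perturb it so that its image lies in $E$, and let $T_{i+1}$ be the image of $T_i$. Every point to the right of $p$ is moved past $J$ as well. So once a point of the thread lies over $J$, all its later images lie to the right of $J$. Each point is therefore over $J$ at most once. But every $T_i$ has a point over $J$, and the thread is finite.
\end{proof}

The projections of $K$ on the axes are compact sets without isolated points. For a coordinate $t$, let $[t]$ be the closure of the gap of the relevant projection if $t$ lies in such a closure, and let $[t]=\{t\}$ otherwise. For a point $z=(x,y)$, let $[z]=[x]\times[y]$. These rectangles partition the plane, and $[z]=\{z\}$ for all but countably many $z\in K$.

\begin{lemma}
\label{lem-locate}
Let $K$ be critical, let $z$ be any point, and let $R\supseteq[z]$ be a product of open intervals. There is a finite set $S\subseteq K$ such that $S\cup\{z\}$ is independent, and every order-preserving map of $S\cup\{z\}$ into the plane that sends $S$ into $K$ sends $z$ into $R$.
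\end{lemma}

\begin{proof}
Choose a countable dense independent set $E\subseteq K$ that avoids the coordinates of $z$. If $[z]$ is bounded on the left, then the projection of $K$ accumulates at its left side from the left. So we can choose $p\in E$ to the left of $z$, and an interval $J$ as in Lemma~\ref{lem-rigid} between the left side of $R$ and $p$. That lemma gives a finite set which keeps $p$, and hence $z$, to the right of the left side of $R$. Take the union of the sets obtained for the at most four sides.
\end{proof}

Because $K$ has no isolated points, the set $S$ has any number of disjoint near copies in $K$, jointly independent, each in the same position relative to $z$. Each of them serves as well as $S$ does.

\begin{proposition}
\label{prop-marker}
Let $K$ be critical. Suppose that $\C\supseteq\Sub(K\cup\{z\})$ for uncountably many points $z$, whose rectangles $[z]$ are distinct and disjoint from $K$. Then $\C$ is not wqo.
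\end{proposition}

\begin{proof}
Let $z$ and $z'$ be two of these points. Choose $R\supseteq[z]$ disjoint from $K\cup\{z'\}$, and consider the permutation drawn by $z$ and two near copies of the set $S$ of Lemma~\ref{lem-locate}. In any drawing of it on $K\cup\{z'\}$, one of the copies lies in $K$, and this forces $z$ into $R$. So there is no such drawing. The classes $\Sub(K\cup\{z\})$ are therefore distinct, and $\C$ has uncountably many subclasses.
\end{proof}

We can now prove the two conjectures. For substitution, one level of inflation is already enough.

\begin{theorem}
\label{thm-conj}
For a permutation class $\C$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\C$ is lwqo;
\item[(b)] $\C^{+1}$ is wqo;
\item[(c)] $\langle\C\rangle$ is wqo;
\item[(d)] $\C[\C]$ is wqo;
\item[(e)] $\C$ is pin-bounded and contains $\Sub(K)$ for no critical figure $K$.
\end{enumerate}
\end{theorem}

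\begin{proof}
By~\cite{bv}, (a) implies (b) and (c). Clearly (c) implies (d), and (e) implies (a) by Proposition~\ref{prop-critical}. It remains to show that if (e) fails, then so do (b) and (d).

Suppose that $\C$ is not pin-bounded, and take long factors of a uniformly recurrent word whose pin sequences lie in $\C$. We can create two distant strays by adding one entry with its ends inside two distant joints, one on each axis. We can also create them by inflating two distant pins by a permutation of length two from $\C$. By Lemma~\ref{lem-strays}, neither $\C^{+1}$ nor $\C[\C]$ is wqo.

Suppose instead that $\C\supseteq\Sub(K)$ with $K$ critical. There are uncountably many points $z\notin K$ with $[z]=\{z\}$, and $\Sub(K\cup\{z\})\subseteq\C^{+1}$ for all of them. So $\C^{+1}$ is not wqo, by Proposition~\ref{prop-marker}.

Finally, choose two open sets that meet $K$ and have disjoint closures. Let $\alpha\in\Sub(K)$ be a thread so long that every drawing of it on $K$ meets both. Then $\alpha$ cannot be drawn on any sufficiently small part of $K$. For $z\in K$ with $[z]=\{z\}$, let $\D_z\subseteq\C[\C]$ be the downward closure of the permutations drawn on $K$ with the point $z$ inflated by $\alpha$.

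Given distinct $z$ and $z'$, take a small rectangle $R$ around $z$ that omits $z'$. Consider the member of $\D_z$ formed by the inflated point $z$ and $|\alpha|+1$ near copies of the set $S$ of Lemma~\ref{lem-locate}. If it lay in $\D_{z'}$, then one of the copies would be drawn on $K\setminus\{z'\}$. Every entry of $\alpha$ would then be drawn in $K\cap R$, which is impossible. So the classes $\D_z$ are distinct, and $\C[\C]$ is not wqo.
\end{proof}

Together with Proposition~\ref{prop-critical}(b), the theorem shows that the threads in an lwqo class have bounded length.

\section{Line Segments}
\label{sec-segments}

So far we have not shown that critical figures exist in pin-bounded classes. They appear as soon as the segments of a geometric grid class are allowed to have irrational endpoints.

A \emph{linear figure} is a union of finitely many disjoint open segments of slope $\pm1$. Any finite union of segments of these slopes draws the same class as some linear figure, since drawings can be moved off endpoints and crossings. Each segment is the graph of an isometry between intervals of the two axes.

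\begin{proposition}
\label{prop-linear-pins}
For every linear figure $\Phi$, the class $\Sub(\Phi)$ is pin-bounded.
\end{proposition}

\begin{proof}
Draw a pin sequence with $m$ arms on $\Phi$, and measure coordinates in the direction of each arm. The type of a pin consists of its segment and its two arms. Only boundedly many pins have a type that occurs just once, so it suffices to bound a stretch without them. If a type occurs twice, then its isometry respects the directions of the arms. Hence $v_{h+1}=u_h+c_h$ along the stretch, where $c_h$ belongs to a finite set determined by $\Phi$.

Among any $m+1$ consecutive joints there are two, with indices $i<j$, in the same arm. For these,
\[
\sum_{h=i}^{j-1}c_h=(v_j-v_i)+\sum_{h=i}^{j-1}(v_h-u_h)>0 .
\]
The left side takes only finitely many values, so it is at least some $\delta>0$ that depends only on $\Phi$ and $m$. Now add these equations over disjoint blocks of $m+1$ joints. The intervals $[v_i,v_j]$ are disjoint, as are the intervals $[u_h,v_h]$, so the total is at most four times the diameter of $\Phi$. This bounds the number of blocks.
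\end{proof}

\begin{proposition}
\label{prop-finite-orbits}
If every orbit of a linear figure $\Phi$ is finite, then $\Sub(\Phi)$ is a geometric grid class, and hence is lwqo.
\end{proposition}

\begin{proof}
Draw horizontal and vertical lines through the finitely many vertices in the orbits of the coordinates of the endpoints. These lines cut the segments into diagonals of grid rectangles, with at most one in each rectangle. Stretching the axes makes all the rectangles unit squares.
\end{proof}

For the general case we use a theorem of Imanishi on systems of isometries, in the form given by Gaboriau, Levitt and Paulin~\cite[Theorem 3.1]{glp}. After finitely many finite orbits are discarded, the vertices of a linear figure fall into finitely many \emph{pieces}. Each piece is a finite union of open intervals and a union of orbits. Either all of its orbits are finite, or all of them are dense in the piece, in which case we call the piece \emph{minimal}.

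The degree of a vertex is a piecewise constant function. So the condition in part (b) below says that on every minimal piece the degree is two at all but finitely many points. Following the orbits of such a piece defines an interval exchange, possibly with flips.

\begin{theorem}
\label{thm-linear}
Let $\Phi$ be a linear figure.
\begin{enumerate}
\item[(a)] The class $\Sub(\Phi)$ is lwqo if and only if every orbit is finite. Otherwise it has the long path property.
\item[(b)] The class $\Sub(\Phi)$ is wqo if and only if all but countably many of the infinite orbits are two-way infinite paths.
\end{enumerate}
\end{theorem}

\begin{proof}
If there is an infinite orbit, then there is a minimal piece, and so there are uncountably many infinite orbits. Part (a) now follows from Proposition~\ref{prop-finite-orbits}, Lemma~\ref{lem-many} and the remark after Theorem~\ref{thm-conj}.

Suppose that the condition in (b) holds. Let $W$ be a minimal piece, and let $\Psi$ be the part of $\Phi$ over $W$. We claim that deleting any subsegment $U$ from $\Psi$ leaves only finite orbits. Otherwise $\Psi\setminus U$ has a minimal piece $W'$. All but countably many orbits in $W'$ are connected subgraphs of paths, and they are dense in $W'$. So no interval of $W'$ consists of vertices of degree one. It follows that some orbit in $W'$ is a whole orbit of $\Psi$. This orbit is dense in $W$, so it uses an edge of $U$, a contradiction.

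Grid the permutations drawn on $\Psi$ by the intervals of $W$, and let $\beta$ be one of them. There are small subsegments around the points of a drawing of $\beta$ such that any choice of one point from each draws $\beta$ again. A drawing that avoids $\beta$ must therefore miss one of these subsegments. By the claim and Proposition~\ref{prop-finite-orbits}, the permutations that avoid $\beta$ lie in a finite union of lwqo classes. They are wqo as gridded permutations, because labels can record the strips. In any infinite sequence, either the first term embeds in a later one or all later terms avoid it. So the gridded permutations drawn on $\Psi$ are wqo.

The same conclusion holds for a piece with finite orbits, by Proposition~\ref{prop-finite-orbits}. Different pieces use disjoint strips, and a product of wqo sets is wqo. Hence $\Sub(\Phi)$ is wqo.

For the converse, let $W$ be a minimal piece on some interval of which the degree is not two, and let $\Psi$ be the part of $\Phi$ over $W$. We first find a critical figure in the closure $\overline\Psi$, using the following observation. Let $K_1\supseteq K_2\supseteq\cdots$ be compact subsets of $\overline\Psi$, let $z_j$ be an edge of an infinite orbit of $K_j$, and suppose that $z_j\to z$. Then $z$ lies in an infinite orbit of $\bigcap K_j$. To see this, choose connected subgraphs with $2n$ vertices around the edges $z_j$. Along a subsequence they use the same segments in the same way, so their vertices are the images of an end of $z_j$ under $2n$ fixed, distinct isometries. At most two distinct isometries of the line agree at any point, so the limit has at least $n$ vertices.

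By Zorn's lemma there is therefore a minimal compact set $K\subseteq\overline\Psi$ with an infinite orbit. This orbit is dense in $K$, so by the observation every orbit of $K$ is infinite. By minimality $K$ has no isolated points, so it is uncountable, and $\Sub(K)$ has long threads by Lemma~\ref{lem-many}. If an open set $U$ meets $K$, then $K\setminus U$ has only finite orbits. By the observation again, so does some neighbourhood of it in $\overline\Psi$. So $\Sub(K\setminus U)$ is lwqo by Proposition~\ref{prop-finite-orbits}, and its threads have bounded length. Thus $K$ is critical.

Next we show that $K\ne\overline\Psi$. If they were equal, then deleting any subsegment from $\Psi$ would leave only finite orbits. In particular, no interval of $W$ could have degree one. Nor could uncountably many orbits contain cycles. For then the isometries around some cycle would compose to the identity, the cycle would belong to a parallel family, and deleting a short subsegment along one of its edges would disconnect nothing. So all but countably many orbits are trees, and
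\[
\int_W(\deg-2)>0 .
\]
This inequality survives the deletion of a short subsegment. But afterwards almost every orbit is a finite tree, and $\deg-2$ sums to $-2$ over each of these. Since the edges preserve length, the integral is then negative, a contradiction.

Hence some subsegment of $\Psi$ is disjoint from $K$, and by density every orbit of $\Psi$ uses it. Each of the uncountably many orbits of $K$ that avoid the endpoints of the segments of $\Psi$ is therefore a proper part of an orbit of $\Psi$. This gives uncountably many points $z\in\Psi\setminus K$ that share an end with a point of $K$. Discard those that have an end in the same orbit of $\overline\Psi$ as an endpoint of a gap of a projection of $K$; there are only countably many. For each remaining $z$, the shared end $t$ has $[t]=\{t\}$, and $[z]$ is disjoint from $K$. Each rectangle $[z]$ arises from only finitely many of these points. Since $\Sub(K\cup\{z\})\subseteq\Sub(\Phi)$, Proposition~\ref{prop-marker} shows that $\Sub(\Phi)$ is not wqo.
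\end{proof}

The simplest interval exchanges are rotations. For irrational $\theta\in(0,1)$, let $\Phi_\theta$ be the union of the three parallel segments
\[
\{(x,x):0<x<1\},\qquad
\{(x,x+\theta):0<x<1-\theta\},\qquad
\{(x,x+\theta-1):1-\theta<x<1\}.
\]

\begin{corollary}
\label{cor-three}
The class $\Sub(\Phi_\theta)\subseteq\operatorname{Av}(4321)$ is wqo and has unbounded tree-width. It is not lwqo, but each of its proper subclasses is contained in a geometric grid class.
\end{corollary}

\begin{proof}
Two steps along an orbit rotate the circle by $\pm\theta$. So all but countably many orbits are dense two-way infinite paths, and Theorem~\ref{thm-linear} applies. Its proof shows that a proper subclass lies in a finite union of geometric grid classes, and such a union lies in a single one.
\end{proof}

Every entry of a member of $\Sub(\Phi_\theta)$ can be inflated by $12$ without leaving the class. So this is a non-lwqo class in which the usual way of anchoring a body produces no antichain. One further segment does produce one.

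\begin{corollary}
\label{cor-four}
There is an infinite antichain whose downward closure is pin-bounded. Moreover, every subclass of this closure that has bounded tree-width is lwqo.
\end{corollary}

\begin{proof}
Add the segment $\{(x,x+1):0<x<1\}$ to $\Phi_\theta$. Uncountably many infinite orbits now have vertices of degree three, so the class contains an infinite antichain by Theorem~\ref{thm-linear}. The class is pin-bounded by Proposition~\ref{prop-linear-pins}. By Proposition~\ref{prop-critical}(a), each of its subclasses that is not lwqo has the long path property.
\end{proof}

This answers Brignall's question~\cite[Question 7.1]{brignall} for pin sequences in a fixed grid. Proposition~\ref{prop-critical}(a) shows that one can go no further, since every infinite antichain contains long pin sequences or long threads.

\section{Tree-Width}
\label{sec-tw}

We finish by showing that Corollary~\ref{cor-three} illustrates the only way in which a wqo class can have unbounded tree-width.

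\begin{theorem}
\label{thm-tw}
For a wqo permutation class $\C$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\C$ has unbounded tree-width;
\item[(b)] $\C$ has the long path property;
\item[(c)] $\C$ contains $\Sub(K)$ for some critical figure $K$.
\end{enumerate}
In particular, either $\C$ has bounded tree-width, or it has members of length $n$ and tree-width $\Omega(\sqrt n)$.
\end{theorem}

\begin{proof}
Suppose that in a subclass of $\C$ every entry can be doubled, that is, inflated by $12$ or $21$ without leaving the subclass. By Lemma~\ref{lem-strays}, this subclass is pin-bounded. This applies to the union of the monotone grid classes contained in $\C$, so (b) implies (c) by Proposition~\ref{prop-critical}(b). It also applies to $\Sub(K)$ for critical $K$, which is not lwqo by Theorem~\ref{thm-conj}. So (c) implies (b) by Proposition~\ref{prop-critical}(a). That (b) implies (a) is the result of~\cite{jop}.

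Suppose, finally, that (a) holds and (b) fails. By the standard characterisation of tree-width by separators~\cite{reed}, there are permutations $\pi_n\in\C$ and sets $W_n$ of their entries such that deleting any $n$ vertices from the adjacency graph of $\pi_n$ leaves a component containing more than half of $W_n$. In particular, $|W_n|\to\infty$.

Build a tower from these permutations. At stage $i$, delete only the boundedly many entries needed for $(*)$, and refine so that every strip of $X^i_n$ contains at most $|W_n|/i$ ends of $W_n$. The limit figure has bounded degree, and its paths are thick. Since (b) fails, there is a bound $b$ on the number of vertices in an orbit.

For each orbit $O$, choose $i>2b$ so that its vertices lie in distinct strips of $H_i$. Take $f$ from Lemma~\ref{lem-thin} for these strips, and $j$ from Lemma~\ref{lem-limit}(c). By compactness, finitely many of the sets $N_j(O)$ cover all the vertices of the limit figure. They then cover all the strips of $H_J$ for some large $J$.

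Fix a term $X^J_n$. For each of the chosen orbits, start from the entries that meet $N_j(O)$, and stop just before a round that adds at most $2|H_i|$ entries, where $|H_i|$ is the number of strips. Let $Q_O$ be the hull at that moment. It contains all the ends in $N_j(O)$ and lies within $N_i(O)$, so it meets at most $b|W_n|/i<|W_n|/2$ entries of $W_n$. Only boundedly many entries have exactly one end in $Q_O$.

Delete these entries from the adjacency graph of $\pi_n$, along with the entries at the extremes of the intervals of each $Q_O$ and those that were lost in building the tower. The number deleted is bounded independently of $n$. Every remaining entry lies inside some $Q_O$, and so do all its remaining neighbours. Hence every component contains less than half of $W_n$. For large $n$ this is a contradiction.
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm-conj} shows that lwqo is exactly what a class needs in order to remain wqo under one-point extension or substitution. Theorems~\ref{thm-linear} and~\ref{thm-tw} show what can happen without it. We have not characterised wqo for arbitrary classes, and a natural next step would be the following.

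\begin{itemize}
\item[] \textbf{Question 8.1.} \emph{Does every wqo permutation class contain only finitely many minimal subclasses that are not lwqo?}
\end{itemize}

Our treatment of line segments uses the fact that they preserve length. Other slopes allow attracting periodic orbits and wandering intervals.

\begin{itemize}
\item[] \textbf{Question 8.2.} \emph{Which finite unions of segments of arbitrary nonzero slopes draw wqo classes?}
\end{itemize}

Finally, every proper subclass of $\Sub(\Phi_\theta)$ has a rational generating function, by Corollary~\ref{cor-three} and~\cite[Theorem 8.1]{ggc}. This tells us nothing about the class itself.

\begin{itemize}
\item[] \textbf{Question 8.3.} \emph{How does the enumeration of $\Sub(\Phi_\theta)$ depend on the continued fraction of $\theta$?}
\end{itemize}

\end{document}
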